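\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\esf}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assertion}[theorem]{Assertion}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Parabolicity of proper minimal surfaces\\ with small Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the parabolicity problem for properly immersed minimal
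surfaces with boundary in $\R^3$ whose Gauss map omits a set of
positive capacity. Such a surface was known to be parabolic if it
lies above a sublinear graph (L\'opez and P\'erez) or if it is
embedded (Neel). We prove that it is parabolic unless its limit
directions at infinity cover two distinct closed hemispheres. This is
sharp: every closed set of directions containing two hemispheres
admits a nonparabolic example, which is stable and has injective Gauss
map and arbitrarily small total curvature. We also prove that every
nonconstant meromorphic function on an open Riemann surface is the
Gauss map of a proper branched minimal immersion.

\vspace{.3cm}

\noindent{\it Mathematics Subject Classification:} Primary 53A10,
Secondary 30F20, 58J65

\noindent{\it Key words and phrases:} Proper minimal surface, Gauss
map, parabolicity, Brownian motion, Koenigs function, branch point.
\end{abstract}

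\section{Introduction.}
Let $M$ be a connected Riemann surface with nonempty smooth boundary,
not necessarily compact, and let $X=(x_1,x_2,x_3)\colon M\to\R^3$ be a
proper conformal minimal immersion. We call its Gauss map
$N\colon M\to\esf^2$ {\it small} if, outside some compact subset of
$M$, it omits a compact set of positive logarithmic capacity.
Multigraphs have small Gauss map. So do surfaces of finite total
curvature, because the complement of a large compact set then has
Gauss image of area less than $4\pi$. Our problem is to decide when a
surface with small Gauss map is parabolic\footnote{$M$ is {\it
parabolic} if the only bounded continuous function on $M$ that is
harmonic in the interior and vanishes on $\partial M$ is zero. If not,
$M$ is {\it hyperbolic}.}.

The answer depends on the set $\Lambda(X)\subset\esf^2$ of {\it limit
directions} of $X$. This is the closed set of all limits of
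$X(p_j)/|X(p_j)|$ along divergent sequences $p_j\in M$. For
$\nu\in\esf^2$, we write $H(\nu)=\{\xi\in\esf^2\mid\la\xi,\nu\ra\geq0\}$
for the closed hemisphere centered at $\nu$.

\begin{theorem}
\label{th1}
Let $A\subset\esf^2$ be a closed set.
\begin{enumerate}
\item Suppose that $A$ contains at most one closed hemisphere. If
$X\colon M\to\R^3$ is a proper conformal minimal immersion with small
Gauss map and $\Lambda(X)\subset A$, then $M$ is parabolic.
\item Suppose that $A$ contains two distinct closed hemispheres, and
let $0<\eta<\pi/2$. Then there are a hyperbolic surface $M$ and a
proper conformal minimal immersion $X\colon M\to\R^3$ such that:
\begin{enumerate}
\item $\Lambda(X)\subset A$.
\item The Gauss map of $X$ is injective and takes values in a
spherical cap of radius $\eta$. In particular, $X$ is stable and its
total absolute curvature is at most $2\pi(1-\cos\eta)$.
\end{enumerate}
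\end{enumerate}
\end{theorem}

The two closest earlier results are the following. L\'opez and
P\'erez~\cite{lp} proved parabolicity when the Gauss image lies in a
hyperbolic open subset of $\esf^2$ and
$x_3>-(x_1^2+x_2^2)^{\alpha/2}$ for some $\alpha\in(0,1)$. In that
case $\Lambda(X)$ is contained in one hemisphere. Neel~\cite{ne1}
replaced the hypothesis on the position by embeddedness, in order to
prove Meeks' conjecture that minimal graphs are parabolic. To our
knowledge, it was open whether a properly immersed surface needs either
extra hypothesis. Theorem~\ref{th1} shows that it does, and identifies
exactly the sets of limit directions that suffice.

With no assumption on the Gauss map, parabolicity holds in a halfspace
by Collin, Kusner, Meeks and Rosenberg~\cite{ckmr}, and in certain
regions slightly thinner than the exterior of a double cone by
Neel~\cite{ne3}. It fails in $\R^3$ by Morales~\cite{mo}, and it fails
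in wedges of angle greater than $\pi$ and above a sublinear graph by
Alarc\'on and L\'opez~\cite{al}.

The examples in item~2 come from branched minimal surfaces, by deleting
tiny disks around the branch points. Our second theorem says that
properness places no restriction on the Gauss map of a branched
surface. We identify Gauss maps with meromorphic functions by
formula~\eqref{eqN} below.

\begin{theorem}
\label{th2}
Let $g$ be a nonconstant meromorphic function on an open Riemann
surface $S$. Then $g$ is the Gauss map of a proper, conformal, branched
minimal immersion $X\colon S\to\R^3$. Moreover, every conformal
branched minimal immersion $X_0\colon S\to\R^3$ with Gauss map $g$ is a
locally uniform limit of proper ones with the same Gauss map and the
same flux.
\end{theorem}

Alarc\'on, Forstneri\v{c} and L\'opez~\cite{afl} realized every $g$ by
an unbranched minimal immersion. In general such an immersion cannot be
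proper, since the Gauss map of a complete nonflat one omits at most
four points (Fujimoto~\cite{fu}). Osserman~\cite{os} observed that
complete branched surfaces can have arbitrarily small Gauss image.
Theorem~\ref{th2} achieves properness, for any conformal structure and
any Gauss map.

\begin{corollary}
\label{cor}
\begin{enumerate}
\item Let $X\colon M\to\R^3$ be a proper conformal minimal immersion
with small Gauss map, for instance one of finite total curvature. Then
$M$ is parabolic if $x_3\geq-o(|X|)$ as $|X|\to\infty$. It is also
parabolic if the origin lies in the convex hull of
$\esf^2-\Lambda(X)$, and hence if $X(M)$ misses a solid double cone of
any positive aperture.
\item For every $\delta>0$, the region
$\{x_3>-\delta\sqrt{x_1^2+x_2^2}\}$ contains a hyperbolic, properly
immersed, stable minimal surface with boundary whose Gauss map is
injective.
\item Let $g$ be a nonconstant meromorphic function on a Riemann
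surface $S$ that has a Green's function. After deleting from $S$ a
locally finite family of disjoint disks, one obtains a hyperbolic
surface on which $g$ is the Gauss map of a proper conformal minimal
immersion.
\end{enumerate}
\end{corollary}

\section{Preliminaries on Brownian motion and complex analysis.}
We refer to~\cite{gr,ry} for the probabilistic facts used here. Give
$M$ a conformal metric, and let $p_t$, $0\leq t<T$, be Brownian motion
with generator $\frac12\Delta$, started at an interior point and killed
at $\partial M$. Let $\cE$ be the event that the path never reaches
$\partial M$. Then $M$ is parabolic if and only if $\cE$ has
probability zero. Almost every path in $\cE$ eventually leaves every
compact subset of $M$.

Suppose that $F$ is a $C^1$ function with locally Lipschitz gradient on
an open set $\Omega$, and that $\Delta F\leq\varphi$ almost everywhere,
with $\varphi$ continuous. By It\^o's formula, which extends to such
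functions by smoothing, $F(p_t)-\frac12\int_0^t\varphi(p_s)\,ds$ is a
local supermartingale until the path exits $\Omega$. A continuous local
supermartingale that is bounded below has almost surely a finite limit
at the end of its time interval.

\begin{theorem}[L\'evy, Kakutani; see \cite{ry,ne2}]
\label{levy}
Let $M$ carry the metric of a minimal immersion with Gauss map $N$ and
Gaussian curvature $K$. On an extension of the probability space there
is a Brownian motion $\beta$ on $\esf^2$ such that
\[
N(p_t)=\beta(\tau_t),\qquad \tau_t=\int_0^t|K|(p_s)\,ds .
\]
Almost surely, $\beta$ visits a given compact set of positive capacity
at arbitrarily large times, and avoids a given point at all positive
times.
\end{theorem}

We write $\D$ for the open unit disk and $B^k$ for the $k$-th iterate
of a map $B$.

\begin{theorem}[Koenigs; see {\cite[\S8]{mi}}]
\label{koenigs}
Let $B\colon\D\to\D$ be holomorphic with $B(0)=0$ and $B'(0)=1/2$. Then
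$2^kB^k$ converges locally uniformly on $\D$ to a holomorphic function
$\sigma$ with $\sigma(0)=0$, $\sigma'(0)=1$ and
$\sigma=2\,\sigma\circ B$.
\end{theorem}

We will use the Weierstrass representation in its integral-free form.
Let $g$ be a nonconstant meromorphic function, let a dot denote $d/dg$,
and put
\begin{equation}
\label{eqN}
\bn=\big(1-g^2,\ i(1+g^2),\ 2g\big),\qquad
N(g)=\frac{(-2\re g,\ -2\im g,\ 1-|g|^2)}{1+|g|^2}.
\end{equation}
For a meromorphic function $f$, define
\begin{equation}
\label{eqZ}
Z[f]=\ddot f\,\bn-\dot f\,\dot\bn+f\,\ddot\bn,
\qquad\mbox{so that}\qquad dZ[f]=\dddot f\,\bn\,dg .
\end{equation}
The vector $\bn$ is isotropic. Hence, if $Z[f]$ is holomorphic and
nonconstant, then $\re Z[f]$ is a conformal branched minimal immersion
with Gauss map $N=N(g)$, and its branch points form a closed discrete
set. Extending the inner product bilinearly, one computes
\begin{equation}
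\label{eqprod}
\la\bn,N\ra=0,\quad \la\dot\bn,N\ra=2,\quad
\la\ddot\bn,N\ra=\frac{4\overline g}{1+|g|^2},\quad
|\re(a\bn)|=(1+|g|^2)|a|\ \ (a\in\C).
\end{equation}

Branch points will be removed by means of the next lemma.

\begin{lemma}
\label{disks}
Let $S$ be a Riemann surface with Green's function $\mathcal G$, let
$\{b_j\}\subset S$ be closed and discrete, let $p\notin\{b_j\}$, and
let $q>0$. There is a locally finite family of disjoint, arbitrarily
small closed coordinate disks $D_j$ centered at the $b_j$, whose union
is hit by Brownian motion from $p$ with probability less than $q$.
\end{lemma}
\begin{proof}
Since $\mathcal G(\cdot,b_j)$ is positive and superharmonic, the
probability of hitting $D_j$ is at most
$\mathcal G(p,b_j)/\min_{D_j}\mathcal G(\cdot,b_j)$. For $D_j$ small
this is less than $2^{-j}q$, $j\geq1$.
\end{proof}

\section{The proof of Theorem~\ref{th1}.}
We begin with item~1. Let $X\colon M\to\R^3$ be a proper conformal
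minimal immersion with small Gauss map, and give $M$ the induced
metric. By properness, $|X(p_t)|\to\infty$ as $t\to T$, almost surely
on $\cE$. The first assertion is the Brownian form of the theorems of
Fatou and Privalov on angular limits. This step also appears in
Neel~\cite{ne1}; compare~\cite{lp}.

\begin{assertion}
\label{a1}
Almost surely on $\cE$, we have $\tau_T<\infty$ and $N(p_t)$ has a
limit $N_T$ as $t\to T$. If $X$ is not flat, then for each
$\nu\in\esf^2$ the event $\cE\cap\{N_T=\nu\}$ has probability zero.
\end{assertion}
\begin{proof}
On $\cE$, the path $N(p_t)$ eventually avoids a fixed compact set of
positive capacity. By Theorem~\ref{levy}, this forces $\tau_T<\infty$,
and then $N_T=\beta(\tau_T)$. If $X$ is not flat, the zeros of $K$ are
isolated in the interior of $M$. Thus $\tau_T>0$, and so
$\beta(\tau_T)\neq\nu$ almost surely.
\end{proof}

The function $\log|X|$ is subharmonic on $M$. The main step is to
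correct it by a bounded term, built from the tangent plane, so that its
Laplacian is at most a multiple of $|K|$.

\begin{assertion}
\label{a2}
Suppose that neither $H(\nu)$ nor $H(-\nu)$ is contained in
$\Lambda(X)$. Then there are an open cap $U\ni\nu$, constants $R,C>1$,
and a function $F$ on
\[
\Omega=\{p\in M-\partial M\mid |X(p)|>R,\ N(p)\in U\}
\]
such that $F$ is $C^1$ with locally Lipschitz gradient, $F-\log|X|$ is
bounded, and $\Delta F\leq C|K|$ almost everywhere.
\end{assertion}
\begin{proof}
As $\Lambda(X)$ is closed, there are $e_+,e_-\in\esf^2-\Lambda(X)$ with
$\pm\la e_\pm,\nu\ra>0$. Put $r=|X|$, $u=\la X,N\ra$ and
$\kappa=\sqrt{|K|}$. We can choose $U$, $R$ and $c>0$ so that on
$\Omega$
\begin{equation}
\label{eqc}
\pm\la e_\pm,N\ra\geq c,\qquad \dist\big(X,[0,\infty)e_\pm\big)\geq cr .
\end{equation}
All constants below depend only on $c$.

Let $e$ be one of $e_\pm$, and define
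\[
a=\la e,N\ra,\qquad \lambda=u/a,\qquad Y=X-\lambda e,\qquad s=|Y|^2 .
\]
Thus $\lambda e$ is the point where the affine tangent plane meets the
line $\R e$, and $Y$ is a tangent vector. We have
$|u|\leq|\lambda|\leq r/c$. By~\eqref{eqc}, $s$ is comparable to $r^2$
wherever $\lambda\geq0$. Let $\psi_e=\lambda^2/s$ where $\lambda\geq0$,
and $\psi_e=0$ elsewhere. This function is bounded and $C^1$, with
locally Lipschitz gradient.

We estimate $\Delta\psi_e$ where $\lambda>0$. From $du=\la X,dN\ra$ and
$da=\la e,dN\ra$ we get $d\lambda=\la Y,dN\ra/a$. From the Jacobi
equations $\Delta u=2Ku$ and $\Delta a=2Ka$ we get
$\Delta\lambda=-2\la\nabla a,\nabla\lambda\ra/a$. Since $dN$ multiplies
lengths by $\kappa$,
\[
\nabla\lambda=O(\kappa r),\qquad \Delta\lambda=O(\kappa^2r).
\]
Because $Y$ is tangent and $X$ is harmonic, it follows that
\begin{align*}
\nabla s&=2Y-2\la Y,e\ra\nabla\lambda=2Y+O(\kappa r^2),\\
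\Delta s&=4-4\la e,\nabla\lambda\ra+2|\nabla\lambda|^2
-2\la Y,e\ra\Delta\lambda=4+O(\kappa r+\kappa^2r^2).
\end{align*}
Using $\lambda=O(r)$, we obtain
\begin{align*}
\Delta\psi_e&=\frac{2|\nabla\lambda|^2+2\lambda\Delta\lambda}{s}
-\frac{4\lambda\la\nabla\lambda,\nabla s\ra}{s^2}
+\lambda^2\left(\frac{2|\nabla s|^2}{s^3}-\frac{\Delta s}{s^2}\right)\\
&=\frac{4\lambda^2}{s^2}+O\left(\frac{\kappa\lambda}{s}+\kappa^2\right).
\end{align*}
Young's inequality now gives $\Delta\psi_e\geq c_1u^2/r^4-C_1|K|$ on
$\{\lambda>0\}$, with $c_1,C_1>0$.

For $e=e_+$ this set is $\{u>0\}$, and for $e=e_-$ it is $\{u<0\}$.
Hence $\psi=\psi_{e_+}+\psi_{e_-}$ satisfies the same inequality where
$u\neq0$. It also satisfies it almost everywhere on $\{u=0\}$, since
there $\nabla\psi=0$ and so $\Delta\psi=0$ almost everywhere. On any
minimal surface $\Delta\log r=2u^2/r^4$. Therefore
$F=\log r-2\psi/c_1$ has the required properties.
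\end{proof}

\begin{assertion}
\label{a3}
Almost surely on $\cE$, the set $\Lambda(X)$ contains $H(N_T)$ or
$H(-N_T)$.
\end{assertion}
\begin{proof}
The set of vectors $\nu$ to which Assertion~\ref{a2} applies is covered
by countably many of the caps $U$. If $N_T$ lies in this set, then from
some rational time on the path stays in one of the corresponding sets
$\Omega$. By the Markov property and Assertion~\ref{a1}, it suffices to
prove the following for Brownian motion started in $\Omega$ and for
each integer $m$: with probability zero, the path stays in $\Omega$,
$\tau_T<m$, and $|X(p_t)|\to\infty$.

Stop the path when it exits $\Omega$ or when $\tau_t$ reaches $m$. Up
to that time, $F(p_t)-\frac C2\tau_t$ is a local supermartingale
bounded below, so it has a finite limit almost surely. On the event in
question it tends to $+\infty$.
\end{proof}

Now assume that $\Lambda(X)$ contains at most one closed hemisphere. If
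it contains none, then $\cE$ has probability zero by
Assertion~\ref{a3}. If it contains exactly one, say $H(\nu)$, then
$X(M)$ does not lie in a plane, and $N_T=\pm\nu$ almost surely on
$\cE$. By Assertion~\ref{a1}, $\cE$ again has probability zero. This
proves item~1.

We turn to item~2. By~\eqref{eqZ} and~\eqref{eqprod}, the surface
$\re Z[f]$ is far from the origin where $\ddot f$ is very large. Near
the zeros of $\ddot f$ its normal component has to be large instead.
So we look for a function $\dot f$ whose critical values tend to
infinity along one ray. Consider the Blaschke product
\[
B(z)=\frac{z(2z+1)}{z+2},\qquad B'(z)=\frac{2(z^2+4z+1)}{(z+2)^2},
\]
and let $\sigma$ be given by Theorem~\ref{koenigs}. The only critical
point of $B$ in $\D$ is $z_0=\sqrt3-2$, and $|B(z)|<|z|$ for
$0<|z|<1$.

\begin{assertion}
\label{a4}
There is $b>0$ such that all critical values of $\sigma$ lie in
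$(-\infty,-b\,]$.
\end{assertion}
\begin{proof}
The map $B$ sends $(-\frac12,0)$ into itself, so $B^k(z_0)$ tends to
zero through negative values. Since $\sigma$ is real on $(-1,1)$ and
$\sigma'(0)=1$, the number $-b=\sigma(z_0)=2^k\sigma(B^k(z_0))$ is
negative. If $\sigma'(z)=0$, then differentiating
$\sigma=2^k\sigma\circ B^k$ for large $k$ shows that $B^j(z)=z_0$ for
some $j\geq0$. Hence $\sigma(z)=-2^jb$.
\end{proof}

Let $m$ be the maximum of $|\sigma|$ on $\{|z|\leq7/8\}$, and take
$\ve\in(0,1)$ with $24m\ve^2\leq b$. Let $g$ be a conformal
diffeomorphism of $\D$ onto a domain $G\subset\ve\D$, and define
\begin{equation}
\label{eqX}
f(z)=\int_0^z\sigma\,dg,\qquad X=\re Z[f]\colon\D\to\R^3 .
\end{equation}
Here $\dot f=\sigma$ and $\ddot f=\sigma'/g'$ are holomorphic.

For $|z|\leq1/2$ set $k(z)=-1$. For $|z|>1/2$, let $k=k(z)\geq0$ be the
largest integer with $|B^k(z)|>1/2$, and put $w=w(z)=B^k(z)$. Each
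$B^k$ is proper, so $k(z)\to\infty$ as $|z|\to1$. If $|y|=t\geq7/8$,
then $|B(y)|\geq t(2t-1)/(2-t)\geq7/12$. Therefore $1/2<|w|<7/8$.

Let $J$ be the radial segment from $w$ to $w/(2|w|)$. Its open
$\frac18$-neighborhood is convex and lies in $\{3/8<|y|<1\}$, where
$B^k$ has no critical values because $|z_0|<3/8$. On this neighborhood
there is thus an inverse branch $\phi$ of $B^k$, with values in $\D$
and with $\phi(w)=z$. The functional equation and Cauchy's estimate
give
\begin{equation}
\label{eqphi}
\sigma\circ\phi=2^k\sigma,\qquad
|(g\circ\phi)'|\leq8\ve\ \mbox{ on }J,\qquad
\ddot f(z)=\frac{2^k\sigma'(w)}{(g\circ\phi)'(w)} .
\end{equation}

\begin{assertion}
\label{a5}
$|f(z)|\leq6m\ve\,2^{k(z)}$ for all $z\in\D$.
\end{assertion}
\begin{proof}
We use induction on $k=k(z)$. On $\{|z|\leq1/2\}$ we have
$|g'|\leq2\ve$, so $|f|\leq m\ve$. If $k\geq0$, let $z_1$ be the other
end point of $\phi(J)$. Then $|B^k(z_1)|=1/2$, so $k(z_1)\leq k-1$. The
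length of $J$ is at most $3/8$, and~\eqref{eqphi} yields
$|f(z)-f(z_1)|\leq3m\ve2^k$. Hence
$|f(z)|\leq3m\ve2^k+6m\ve2^{k-1}=6m\ve2^k$.
\end{proof}

\begin{assertion}
\label{a6}
If $z_j\in\D$ and $\dist(g(z_j),\partial G)\to0$, then
\[
|X(z_j)|\to\infty\qquad\mbox{and}\qquad
\liminf_{j\to\infty}\frac{\la X,N\ra}{|X|}(z_j)\geq0 .
\]
\end{assertion}
\begin{proof}
We have $|z_j|\to1$. Let $k_j,w_j,\phi_j$ be associated with $z_j$ as
above, so that $k_j\to\infty$. It is enough to prove the conclusion
along a subsequence of any given subsequence. We may thus assume that
$w_j\to w_\infty\in\D$, and that the bounded functions
$y\mapsto g(\phi_j(w_j+y))$ converge locally uniformly on
$\{|y|<1/8\}$. The value of the limit at $0$ belongs to $\partial G$,
and so is omitted by all of these functions. By Hurwitz's theorem the
limit is constant, and hence $(g\circ\phi_j)'(w_j)\to0$.

Suppose first that $\sigma'(w_\infty)\neq0$. Then
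$2^{-k_j}|\ddot f(z_j)|\to\infty$ by~\eqref{eqphi}, whereas
$\dot f(z_j)$ and $f(z_j)$ are $O(2^{k_j})$. By~\eqref{eqZ}
and~\eqref{eqprod}, we have $2^{-k_j}|X(z_j)|\to\infty$ and
$\la X,N\ra(z_j)=O(2^{k_j})$. This gives both conclusions.

Suppose next that $\sigma'(w_\infty)=0$. By~\eqref{eqprod},
Assertion~\ref{a5} and the choice of $\ve$, at $z_j$ we have
\[
\la X,N\ra=-2\re\sigma+\frac{4\re(\overline gf)}{1+|g|^2}
\geq2^{k_j}\big(-2\re\sigma(w_j)-b\big).
\]
By Assertion~\ref{a4}, the factor in parentheses has a limit that is at
least $b$. Thus $\la X,N\ra(z_j)\to+\infty$, and both conclusions
follow again.
\end{proof}

Now let $A$ contain $H(\nu_1)$ and $H(\nu_2)$ with $\nu_1\neq\nu_2$. If
$\nu_1=-\nu_2$, then $A=\esf^2$. Otherwise
$H(\nu)\subset H(\nu_1)\cup H(\nu_2)$ for every $\nu$ on the shortest
arc from $\nu_1$ to $\nu_2$. In both cases, after a rotation and for
$\ve$ small enough,
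\begin{equation}
\label{eqarc}
H(N(y))\subset A\quad\mbox{for all }y\in[-\ve,\ve].
\end{equation}
We also require $2\arctan\ve<\eta$. Take the half disk
$G=\{y\in\ve\D\mid\im y>0\}$, and define $X$ by~\eqref{eqX}. By
Assertion~\ref{a6}, $X$ is not constant, so it is a branched minimal
immersion.

Choose $\ve'\in(0,\ve)$ such that the arc $\{|g|=\ve'\}$ contains no
branch point, and let $M_0=\{z\in\D\mid|g(z)|\leq\ve'\}$. Start
Brownian motion at an unbranched interior point of $M_0$. The
probability $q$ that it never reaches $\partial M_0$ is the harmonic
measure of the diameter of a half disk, and so $q>0$. Apply
Lemma~\ref{disks}, with $S=\D$ and this $q$, to the branch points in
$M_0$, keeping the disks inside the interior of $M_0$. Let $M$ be $M_0$
minus the interiors of these disks. Then $M$ is connected and
hyperbolic, and $X|_M$ is an immersion.

Along a divergent sequence in $M$, the values of $g$ accumulate only on
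$[-\ve',\ve']\subset\partial G$. By Assertion~\ref{a6}, $X|_M$ is
proper, and each of its limit directions lies in $H(N(y))$ for some
$y\in[-\ve',\ve']$. So $\Lambda(X|_M)\subset A$ by~\eqref{eqarc}. The
Gauss map $N(g)$ is injective and stays within the angle $2\arctan\ve$
of $(0,0,1)$. Its third component is a positive Jacobi function, so
$X|_M$ is stable~\cite{fs}. The total absolute curvature equals the
area of the Gauss image. Theorem~\ref{th1} is proved.

\begin{remark}
By Neel's theorem~\cite{ne1}, the examples in item~2 have
self-intersections. Our arguments do not decide whether a properly
embedded stable minimal surface with boundary must be parabolic when
nothing is assumed about its Gauss image.
\end{remark}

\section{The proof of Theorem~\ref{th2}.}
We will take $f$ in~\eqref{eqZ} to be a lacunary series with random
coefficients. The principle, familiar from the theory of random
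series~\cite{ka}, is that a very large random surface in a space of
dimension three is unlikely to meet a fixed ball.

The determinant of $\bn,\dot\bn,\ddot\bn$ is a nonzero constant. If $q$
is a polynomial in $g$ of degree at most two, then $Z[q]$ is constant,
and $q\mapsto Z[q]$ is an isomorphism onto $\C^3$. For $\xi\in\C^3$,
let $q_\xi$ be the polynomial with $Z[q_\xi]=\xi$. Given a holomorphic
function $F$ on $S$, define a $3\times3$ matrix function $\cL(F)$ by
\[
\cL(F)\xi=Z[Fq_\xi]
=F\xi+\dot F\,(2\dot q_\xi\bn-q_\xi\dot\bn)+\ddot F\,q_\xi\bn .
\]
Thus $\cL(F)=FI+\dot FA_1+\ddot FA_2$, where the entries of $A_1,A_2$
are polynomials in $g$ of degree at most four. Multiplication by $F$
acts on the triples $(f,\dot f,\ddot f)$ by a triangular matrix with
diagonal entries $F$, and at a generic point $\cL(F)$ is conjugate to
this matrix. Hence
\begin{equation}
\label{eqdet}
\det\cL(F)=F^3 .
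\end{equation}

Let $\cR$ be the set of holomorphic functions $F$ on $S$ such that
$g^a\dot F$ and $g^a\ddot F$ are holomorphic for $a=0,\ldots,4$. For
$F\in\cR$, the matrices $P_F=\dot FA_1+\ddot FA_2$ and
$Q_F=\dot F^2A_2$ are holomorphic, and
\begin{equation}
\label{eqpow}
\cL(F^k)=F^kI+kF^{k-1}P_F+k(k-1)F^{k-2}Q_F .
\end{equation}
In this section exponents denote powers, and $|\cdot|_\infty$ is the
maximum norm.

\begin{assertion}
\label{b1}
There is a proper map $\Phi=(\Phi_1,\ldots,\Phi_7)\colon S\to\C^7$ with
components in $\cR$.
\end{assertion}
\begin{proof}
Let $b_1,b_2,\ldots$ be the poles and critical points of $g$. A
holomorphic function $F$ belongs to $\cR$ if $F-F(b_j)$ vanishes to a
sufficiently high order, depending only on $g$, at each $b_j$. We use
the theorems of Weierstrass and Mittag-Leffler on
$S$~\cite[\S26]{fo}. They give a holomorphic function $h$, with zero
set $\{b_j\}$, all of whose holomorphic multiples lie in $\cR$, and a
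function $\Phi_7\in\cR$ with $\Phi_7(b_j)=j$. Choose relatively compact
open neighborhoods $U_j$ of $b_j$ on which $|\Phi_7|>j/2$. Then
$|\Phi_7|\to\infty$ along sequences in $U=\bigcup_jU_j$ that diverge in
$S$.

Let $\Psi\colon S\to\C^3$ be a proper holomorphic map~\cite{na}. Since
$h$ has no zeros on the closed set $S-U$, there is an increasing
function $W$ on $[0,\infty)$ such that
$W(|\Psi|_\infty)|h|\geq|\Psi|_\infty$ on $S-U$. Put
\[
E_1(y)=\sum_{k\ \mathrm{odd}}(y/k)^{n_k},\qquad
E_2(y)=\sum_{k\ \mathrm{even}}(y/k)^{n_k},
\]
where $k\geq1$. Choose $n_k$ inductively so large that
$(1-\frac1{2k})^{n_k}\leq2^{-k}$ and that, on the annulus
$\{k+\frac12\leq|y|\leq k+\frac32\}$,
\[
|y/k|^{n_k}\geq W(|y|)+1+\sum_{j<k}|y/j|^{n_j}.
\]
On this annulus the terms of index at least $k+2$ contribute at most
$1$. So $E_1,E_2$ are entire, and $\max(|E_1(y)|,|E_2(y)|)\geq W(|y|)$
for $|y|\geq3/2$. Let $\Phi_1,\ldots,\Phi_6$ be the six functions
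$h\cdot(E_a\circ\Psi_i)$. The largest of their moduli tends to infinity
along divergent sequences in $S-U$.
\end{proof}

Let $X_0$ be zero or a conformal branched minimal immersion with Gauss
map $g$, and fix $\delta\in(0,1]$. Put $t=|\Phi|_\infty$. We measure
distances and differentials on $S$ in an auxiliary complete metric.
Choose an increasing function $\Theta\geq1$ on $[0,\infty)$ with these
two properties:
\begin{itemize}
\item Within distance $1$ of $\{t\leq\rho\}$, the norms of $dX_0$,
$d\Phi_j$, $P_{\Phi_j}$, $Q_{\Phi_j}$, $dP_{\Phi_j}$ and $dQ_{\Phi_j}$
are at most $\Theta(\rho)$.
\item For $0<\eta\leq1$, every $\eta$-separated subset of
$\{t\leq\rho\}$ has at most $\Theta(\rho)\eta^{-2}$ points.
\end{itemize}
Let $R_l=\exp(\lambda_l+1-2^{-l})$, where $\lambda_l\geq0$ is
nondecreasing and tends to infinity slowly. If it does so slowly
enough, then
\begin{equation}
\label{eqR}
R_l\geq e^{2^{-l}}R_{l-1}\quad\mbox{for all }l,\qquad
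\Theta(R_{l+1})\leq2^l\quad\mbox{for all large }l.
\end{equation}
Let $\xi_{ij}$ be independent random vectors, uniformly distributed in
the unit ball of $\C^3$, and set
\[
Z=\sum_{i\geq1}\sum_{j=1}^7R_i^{-4^i}\cL\big(\Phi_j^{4^i}\big)\xi_{ij},
\qquad X=X_0+\delta\re Z .
\]
By~\eqref{eqpow} and because $R_i\to\infty$, the series converges
locally uniformly, with local bounds independent of the $\xi_{ij}$.
Thus $Z$ is holomorphic and $dZ$ is proportional to $\bn$. If $X$ is
not constant, it is therefore a conformal branched minimal immersion
with Gauss map $g$ and with the flux of $X_0$. It is as close to $X_0$
as we wish on a given compact set when $\delta$ is small. It remains to
show that $X$ is almost surely proper.

Define
\[
S_l=\{R_l\leq t<R_{l+1}\},\qquad
\mu(p)=\max_{i\geq1}\big(t(p)/R_i\big)^{4^i}.
\]
Taking $i=l-1$ and using~\eqref{eqR}, we find that
\begin{equation}
\label{eqmu}
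\mu\geq\exp(2^{l-2})\quad\mbox{on }S_l\qquad(l\geq2).
\end{equation}

\begin{assertion}
\label{b2}
There is a constant $C\geq100$ such that, for all large $l$ and all
$p\in S_l$:
\begin{enumerate}
\item $|dX|\leq C^l\mu(p)$ within distance $100^{-l}$ of $p$, for every
choice of the $\xi_{ij}$.
\item The probability that $|X(p)|\leq2^l$ is at most $C^l\mu(p)^{-3}$.
\end{enumerate}
\end{assertion}
\begin{proof}
Put $t'=t(p)\exp(50^{-l})$. By~\eqref{eqR}, within distance $100^{-l}$
of $p$ we have $t\leq t(p)+50^{-l}\leq t'\leq R_{l+2}$.
Differentiating~\eqref{eqpow} gives there
\[
\big|d\,\cL(\Phi_j^k)\big|\leq5\cdot4^l\,k^3\,(t')^k\qquad(k\geq4).
\]
For $i\leq l+2$ we have $(t'/R_i)^{4^i}\leq2\mu(p)$. For $i\geq l+3$ we
have $t'\leq R_{i-1}$, and so $(t'/R_i)^{4^i}\leq\exp(-2^i)$. Hence
\[
|dX|\leq2^l+35\cdot4^l\Big(2\mu(p)\sum_{i\leq l+2}64^i
+\sum_{i\geq1}64^ie^{-2^i}\Big),
\]
which proves item~1.

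For item~2, choose $j$ with $|\Phi_j(p)|=t(p)$, and choose $i$
realizing the maximum $\mu=\mu(p)$. Since $\mu>1$, we have $i\leq l$.
Let $L=R_i^{-4^i}\cL(\Phi_j^{4^i})(p)$. By~\eqref{eqdet}
and~\eqref{eqpow}, $|\det L|=\mu^3$ and $\|L\|\leq3\cdot32^l\mu$. So
the least singular value of $L$ is at least
$\gamma=\mu/(9\cdot32^{2l})$. The real linear map
$\xi\mapsto\re(L\xi)$ from $\C^3$ to $\R^3$ has adjoint
$x\mapsto L^*x$, so its three singular values are also at least
$\gamma$.

Now condition on all the random vectors other than $\xi_{ij}$. The
inequality $|X(p)|\leq2^l$ confines the orthogonal projection of
$\xi_{ij}$ on a certain real three-dimensional subspace to a ball of
radius $2^l/(\delta\gamma)$. This projection has density bounded by an
absolute constant, and item~2 follows.
\end{proof}

For $l$ large and $s$ an integer, let
$S_{l,s}=\{p\in S_l\mid2^s\leq\mu(p)<2^{s+1}\}$. By~\eqref{eqmu}, this
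set is empty unless $s\geq2^{l-2}$. Take a maximal $\eta$-separated
subset of $S_{l,s}$, with $\eta=2^{-s}C^{-l}$. It has at most
$2^lC^{2l}4^s$ points. If $|X|>2^l$ at all of them, then $|X|>2^l-2$ on
$S_{l,s}$, by item~1 of Assertion~\ref{b2}. By item~2, the probability
that $|X|\leq2^l-2$ somewhere on $S_l$ is therefore at most
\[
\sum_{s\geq2^{l-2}}2^lC^{2l}4^s\cdot C^l8^{-s}
=2\,(2C^3)^l\,2^{-2^{l-2}} .
\]
These bounds are summable in $l$. By the Borel--Cantelli lemma, almost
surely $|X|>2^l-2$ on $S_l$ for all large $l$. The sets $\{t\leq R_l\}$
are compact and exhaust $S$, so $X$ is proper. Theorem~\ref{th2} is
proved.

\section{The proof of Corollary~\ref{cor}.}
If $x_3\geq-o(|X|)$, then $\Lambda(X)$ is contained in the closed upper
hemisphere, which contains no other closed hemisphere. If
$H(\nu)\subset\Lambda(X)$, then $\la e,\nu\ra<0$ for every
$e\in\esf^2-\Lambda(X)$, so the origin is not in the convex hull of
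$\esf^2-\Lambda(X)$. A surface that misses a solid double cone has
neither direction of the axis as a limit direction. Item~1 of the
corollary thus follows from item~1 of Theorem~\ref{th1}.

For item~2, apply item~2 of Theorem~\ref{th1} to
\[
A=\Big\{\xi\in\esf^2\ \Big|\
\xi_3\geq-\tfrac\delta2\sqrt{\xi_1^2+\xi_2^2}\Big\},
\]
which contains $H(\nu)$ for all $\nu$ close to $(0,0,1)$. The
homogeneous function $x_3+\delta\sqrt{x_1^2+x_2^2}$ is positive on $A$.
On the resulting surface it is therefore positive outside a compact
set, and it becomes positive everywhere after a vertical translation.

For item~3, let $X\colon S\to\R^3$ be given by Theorem~\ref{th2}. Apply
Lemma~\ref{disks} with $q=1/2$ to the branch points of $X$ together
with one further point, and let $M$ be the complement of the interiors
of the disks. Then $\partial M\neq\emptyset$, and Brownian motion avoids
$\partial M$ with positive probability, so $M$ is hyperbolic. Since $M$
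is closed in $S$ and contains no branch point, $X|_M$ is a proper
immersion with Gauss map $g$.

\end{document}
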